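\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tO}{\widetilde O}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\ex}{ex}

\title{A Size-Preserving Equivalence for Triangle Detection\\ in $H$-Free and Induced $H$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abboud, Safier and Wallheimer conjectured a dichotomy for combinatorial Triangle Detection in $H$-free graphs, and proved that its subgraph, induced and colored versions are equivalent. Their reduction replaces an induced pattern on $k$ vertices by a subgraph pattern on up to $k^2$ vertices.

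We show that no new vertices are needed. For \emph{every} $k$, the dichotomy holds for induced patterns on $k$ vertices if and only if it holds for subgraph patterns on $k$ vertices. The saving in the exponent shrinks by a factor polynomial in $k$, and the reduction extends to cliques of any fixed size. Its main step is an amortized removal of nearly complete bipartite subgraphs, after which an edge of the pattern can be exchanged for a non-edge.

We also give an algorithm for patterns that can be dismantled along Kempe chains. As consequences, all three dichotomies hold for patterns on at most eight vertices, and the induced problem is truly subcubic for every degenerately colorable pattern and for every triangle-free pattern of maximum degree three. The full dichotomy remains open.
\end{abstract}

\section{Introduction}

Deciding whether an $n$-vertex graph has a triangle takes $O(n^3)$ time by brute force, and polynomially less with fast matrix multiplication. ``Combinatorial'' algorithms, which avoid such algebraic tools, have so far reached $n^3/2^{\Omega(\sqrt{\log n})}$~\cite{CLW}. The BMM conjecture says that they cannot reach $n^{3-\Omega(1)}$ (see~\cite{VW}).

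Abboud, Safier and Wallheimer~\cite{ASW1,ASW2} asked which forbidden patterns $H$ remove this barrier. In the \emph{subgraph} setting the input has no copy of $H$, and in the \emph{induced} setting it has no induced copy. In the \emph{colored} setting both graphs come with proper $3$-colorings, and the input has no color-preserving copy. Call $H$ \emph{easy} in a setting if the resulting problem has a randomized combinatorial $n^{3-\Omega(1)}$-time algorithm. Call $H$ \emph{admissible} if it is $3$-colorable and has at most one triangle.

\begin{hypothesis}[Dichotomy, one for each setting~\cite{ASW1,ASW2}]\label{hyp}
Admissible patterns are easy. For every other pattern, combinatorial algorithms need $n^{3-o(1)}$ time.
\end{hypothesis}

The second sentence follows from the BMM conjecture, so the open part is the first. In the subgraph setting it is known for patterns on at most eight vertices, and for patterns with a \emph{degenerate coloring}~\cite{ASW1}. This is a $3$-coloring in which repeatedly deleting vertices with monochromatic neighborhoods leaves a triangle or nothing. The main theorem of~\cite{ASW2} is that the three versions of Hypothesis~\ref{hyp} are equivalent.

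\subsection{Must the pattern grow?}

The reduction of~\cite{ASW2} solves the induced problem for $H$ using an algorithm for a pattern $H^+$, which has two extra vertices for each non-edge of $H$. It therefore relates the hypotheses as a whole, and transfers little of the partial progress on them. For example, the induced path $P_7$ was handled only later, when Abboud, Akmal, Safier and Wallheimer~\cite{AASW} used VC-dimension to solve all bipartite induced patterns.

We replace $H^+$ by any pattern of the following kind.

\begin{definition}\label{def:completion}
A \emph{completion} of an admissible pattern $H$ is a $3$-colorable graph $F$ that contains $H$ as a subgraph, has the same number of triangles as $H$, and has this property: adding to $F$ any missing edge between two vertices of $H$ creates a new triangle or destroys $3$-colorability. The edges of $F$ that join two non-adjacent vertices of $H$ are its \emph{surplus edges}.
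\end{definition}

The pattern $H^+$ is a completion without surplus edges. Once surplus edges are allowed, adding edges greedily gives a completion with $V(F)=V(H)$.

\begin{theorem}\label{thm:reduction}
Let $F$ be a completion of $H$ with $k$ vertices and $f$ surplus edges, and let $0<\varepsilon\le1$. If Triangle Detection in $F$-free graphs can be solved in $O(n^{3-\varepsilon})$ time, then Triangle Detection in induced $H$-free graphs can be solved in $\tO(n^{3-\delta})$ time, where
\[
\delta=\min\Big\{\frac{\varepsilon}{52k},\ \frac1{80(f+1)}\Big\}.
\]
The reduction is randomized and combinatorial.
\end{theorem}

\paragraph{Main result.} It follows that the subgraph and induced hypotheses agree at each pattern size separately.

\begin{theorem}\label{thm:main}
For every $k$, Hypothesis~\ref{hyp} holds for all $k$-vertex patterns in the subgraph setting if and only if it holds for all $k$-vertex patterns in the induced setting.
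\end{theorem}

Section~\ref{sec:clique} proves the same for cliques of any fixed size.

\subsection{Beyond degenerate colorings}

Our second result supplies new easy patterns. If a pattern has a triangle, we call its three vertices the \emph{roots}. A triangle-free pattern has no roots.

\begin{definition}\label{def:kempe}
Let $J$ be a graph with color classes $A,B,C$. A \emph{chain} of $J$ is a connected component of $J-A$. A vertex of $B\cup C$ is \emph{removable} if its neighborhood is monochromatic. A vertex of $A$ is \emph{removable} if its neighborhood within each chain is monochromatic. (The empty set is monochromatic.)

A $3$-coloring of an admissible pattern is \emph{Kempe-degenerate} if, for some choice of the class $A$, all non-roots can be deleted one at a time so that each is removable when it is deleted.
\end{definition}

Every degenerate coloring is Kempe-degenerate. So is the $6$-cycle colored $ABCABC$, the non-degenerate example discussed in~\cite{ASW2}: the two neighbors of an $A$-vertex lie in different chains.

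\begin{theorem}\label{thm:kempe}
A pattern with a Kempe-degenerate coloring is easy in the colored setting (with that coloring), in the subgraph setting, and in the induced setting.
\end{theorem}

\begin{corollary}\label{cor:apps}
\begin{enumerate}
\item If $H$ has $k$ vertices and a degenerate coloring, then Triangle Detection in induced $H$-free graphs has a combinatorial $n^{3-\Omega(1/k^2)}$-time algorithm. This includes all odd cycles.
\item Every admissible pattern on at most eight vertices is easy in all three settings.
\item Every triangle-free pattern of maximum degree at most three is easy in the subgraph and induced settings.
\end{enumerate}
\end{corollary}

\subsection{Technical overview}

Let $G$ be $3$-colored and induced $H$-free, with few triangles. It may have many copies of $F$, since a surplus edge $xy$ keeps a copy from inducing $H$. Fix the rest of such a copy, and let $X$ and $Y$ be the possible images of $x$ and $y$. If $X\times Y$ has many non-edges, we can move $x$ and $y$ onto one of them. If it has few, we can cheaply test all edges between $X$ and $Y$ for triangles: for each third vertex, scan pairs of its neighbors in $X\times Y$ until one is an edge. Each failed attempt uses up a non-edge.

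We test and then delete these edges whenever they outnumber the non-edges by a factor $\lambda$. The scans cost $O(n^3/\lambda)$ in total. Afterwards, turning one surplus edge into a non-edge loses only a factor of about $\lambda$ in the number of copies. Turning all of them produces an induced $H$, so $F$ must be rare in the remaining graph. Small random pieces of that graph are then $F$-free.

\paragraph{Kempe-degenerate patterns.} Let $abc$ be a triangle of $G$. A degenerately colored pattern can be embedded one vertex at a time, keeping $a$, $b$ and $c$ as candidates for all later vertices. This breaks down when an $A$-vertex needs a $B$-neighbor in one chain and a $C$-neighbor in another, as its image would be a second common neighbor of $b$ and $c$. A separate triangle at $a$ for each chain would fix the problem, but $G$ may have only one triangle. We replace the missing triangles by a predicate that records what a triangle would allow us to embed. It mentions only $a$ and a small sample of vertices, so it is cheap to evaluate.

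\section{Related Work}

For degenerately colorable $k$-vertex patterns in the subgraph setting, \cite{AASW} improves the algorithm of~\cite{ASW1} to $n^{3-\Omega(1/k)}$ time. It also shows that this is optimal for blowups of $C_5$, under the BMM conjecture.

The principle that a failed induced embedding reveals a nearly complete or nearly empty pair of sets goes back to Erd\H{o}s and Hajnal~\cite{EH}. Charging the processing of rectangles to the new entries that they cover appears in the algorithm of Larsen and Williams~\cite{LW}. We take the color-coding step from~\cite{ASW2}, as well as the observation that a common neighbor enforces a non-edge when triangles are scarce. Section~\ref{sec:kempe} extends the embedding approach of~\cite{ASW1}, and its sampling is in the spirit of dependent random choice~\cite{FS}.

Gishboliner, Shapira and Wigderson~\cite{GSW} raised an extremal counterpart of the question: which patterns have polynomial density in every graph that is far from triangle-free? Gir\~ao, Hurley, Illingworth and Michel~\cite{GHIM} answered it for colored cycles, the Petersen graph and other patterns. Their counting arguments start from quadratically many edge-disjoint triangles, whereas a detection algorithm must cope with a single one.

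\section{Preliminaries}

All colorings are proper. We write $N_G(v)$, or $N(v)$, for a neighborhood, and we store graphs as adjacency matrices. Patterns are fixed, so constants in $O(\cdot)$ may depend on them, and $\tO(\cdot)$ also hides polylogarithmic factors. We assume that $n$ is large and omit rounding. Random vertices are uniform and independent.

Our algorithms answer YES only after finding a triangle. It therefore suffices to find one with constant probability when one exists; $O(\log n)$ repetitions then give error at most $1/n$. We use the following reduction.

\begin{lemma}[Color-coding~\cite{ASW2}]\label{lem:cc}
Fix $r\ge3$. In $O(n^{r-\frac{r-2}{r-1}})$ time one can either find an $r$-clique in $G$, or list $O(n^{r-\frac r{r-1}})$ induced subgraphs, each $r$-colored and on $O(n^{\frac1{r-1}})$ vertices, such that every $r$-clique of $G$ lies in one of them.
\end{lemma}

\section{Induced $H$-Free to $F$-Free}\label{sec:induced}

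This section proves Theorem~\ref{thm:reduction}. Until the final proof, $G$ is an $n$-vertex graph with color classes $V_1,V_2,V_3$ and vertex set $V$, and $G'$ is a spanning subgraph of $G$. Put
\[
\lambda=n^{\frac1{40(f+1)}},\qquad \beta=n^{-1/6}.
\]
The \emph{excess} of a vertex $v$ into a set $X$ compares its edges in $G'$ with its non-edges in $G$:
\[
\ex(X,v)=\frac1n\max\big\{0,\ |X\cap N_{G'}(v)|-\lambda\,|X\setminus N_G(v)|\big\}.
\]
We need to control it only for sets defined by a few vertices. A \emph{type} $\tau=(j,\ell,P,Q)$ consists of a color $j$, an index $\ell\in[k+2]$, and disjoint sets $P,Q\subseteq[k+2]\setminus\{\ell\}$. For $z\in V^{k+2}$ let
\[
X_\tau(z)=\Big(V_j\cap\bigcap_{p\in P}N_{G'}(z_p)\Big)\setminus\bigcup_{q\in Q}N_G(z_q),
\qquad
\ex(z)=\sum_{\tau=(j,\ell,P,Q)}\ex(X_\tau(z),z_\ell).
\]
There are $O(1)$ types. Let $\Phi(u,v)$ be the mean of $\ex(u,v,z_3,\dots,z_{k+2})$ over random $z_3,\dots,z_{k+2}$.

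\begin{lemma}[Cleaning]\label{lem:clean}
There is an $O(n^3/\lambda)$-time algorithm that, with probability $1-o(1)$, either finds a triangle in $G$ or outputs a subgraph $G'$ such that every edge $uv$ of every triangle of $G$ belongs to $G'$ and has $\Phi(u,v)\le3\beta$.
\end{lemma}

\begin{proof}
Start with $G'=G$. Choose $t$ uniformly from $\{0,\dots,\sqrt n-1\}$ and perform the following round $t$ times.
\begin{enumerate}
\item Choose a random type $\tau$ and a random tuple $z$. Compute $X=X_\tau(z)$ and $Y=\{v:\ex(X,v)>0\}$ for the current $G'$. These sets are disjoint, as $X$ is independent.
\item For each $w\in V$, scan the pairs in $(X\cap N_G(w))\times(Y\cap N_G(w))$. If one is an edge of $G$, report the triangle and stop.
\item Delete from $G'$ all edges between $X$ and $Y$.
\end{enumerate}
Step 2 ensures that no deleted edge lies in a triangle of $G$. Suppose that $G'$ has $d$ edges between $X$ and $Y$. By the definition of $Y$, at most $d/\lambda$ pairs in $X\times Y$ are non-edges of $G$, so the round costs $O(n^2+nd/\lambda)$. All rounds together cost $O(n^{2.5}+n^3/\lambda)$.

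For the analysis, imagine performing all $\sqrt n$ rounds without ever stopping in Step 2. We have $d\ge n\sum_v\ex(X,v)$, and $X_\tau(z)$ does not depend on $z_\ell$. Hence, given the current $G'$, the next round deletes $\Omega(n^2\,\E_z\ex(z))$ edges in expectation. At most $n^2$ edges are ever deleted. So at the random time $t$, the expected value of $\E_z\ex(z)$ is $O(n^{-1/2})$. By Markov's inequality it is at most $n^{-1/3}$ with probability $1-o(1)$. In that case at most $n^{2-1/6}$ pairs have $\Phi(u,v)\ge\beta$.

Next, estimate $\Phi(u,v)$ for every pair. Let $M=n^{2/5}$. Average over $M$ random tuples, and estimate each excess from $M$ random vertices. An excess is the positive part of the mean of a function with values in $[-\lambda,1]$. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ every estimate has error $O(\lambda\sqrt{\log n/M})\le\beta$. This takes $O(n^2M^2)=O(n^{2.8})$ time.

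Mark the pairs whose estimate is at least $2\beta$, and give up if there are more than $n^{2-1/6}$ of them. Test in $O(n)$ time whether each marked pair lies in a triangle. When the estimates are accurate, marked pairs have $\Phi\ge\beta$ and unmarked pairs have $\Phi\le3\beta$. The lemma follows.
\end{proof}

Fix a triangle $T$ of $G$. Let $\phi\colon V(F)\to V$ be the random map that sends the roots, if there are any, to $T$ by a uniform bijection, and sends each non-root to a random vertex. Let $p(G',T)$ be the probability that $\phi$ is a homomorphism from $F$ to $G'$. Let $D$ be the set of vertices that lie in triangles of $G$.

\begin{lemma}[Exchanging edges for non-edges]\label{lem:flip}
Suppose that $G$ is induced $H$-free, that $|D|\le\sqrt n$, and that $\Phi(u,v)\le3\beta$ for all distinct $u,v\in T$. Then $p(G',T)\le n^{-1/8}$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_f$ be the surplus edges, and let $\bar E$ be the set of non-edges of $F$ with both ends in $H$. For $0\le i\le f$, let $p_i$ be the probability of the following event $\mathcal E_i$:
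\begin{itemize}
\item every edge of $F$ other than $e_1,\dots,e_i$ is mapped to an edge of $G'$; and
\item no pair in $\bar E\cup\{e_1,\dots,e_i\}$ is mapped to an edge of $G$.
\end{itemize}

Suppose that a homomorphism from $F$ to $G'$ maps some $xy\in\bar E$ to an edge of $G$. Then it is a homomorphism from $F+xy$ to $G$, so $F+xy$ is $3$-colorable. By Definition~\ref{def:completion}, $xy$ lies in a triangle of $F+xy$. One of $x,y$ is a non-root, and it is mapped into $D$. Thus $p(G',T)\le p_0+k/\sqrt n$. At the other end, an injective map satisfying $\mathcal E_f$ gives an induced copy of $H$ in $G$. Thus $p_f\le k^2/n$.

We claim that
\begin{equation}\label{eq:flip}
p_{i-1}\le\lambda p_i+9\beta\qquad(1\le i\le f).
\end{equation}
The roots are pairwise adjacent in $H$, so we can write $e_i=xy$ with $x$ a non-root. The events $\mathcal E_{i-1}$ and $\mathcal E_i$ differ only in their constraint on $xy$. Condition on all values of $\phi$ except $\phi(x)$. Let $X$ be the set of values of $\phi(x)$ that meet the constraints on all pairs $xy'$ with $y'\ne y$. If a constraint not involving $x$ fails, both events have conditional probability zero. Otherwise their conditional probabilities are $|X\cap N_{G'}(\phi(y))|/n$ and $|X\setminus N_G(\phi(y))|/n$. Therefore
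\[
p_{i-1}-\lambda p_i\le\sum_{j=1}^3\E\,\ex\big(X\cap V_j,\phi(y)\big).
\]

Fix $j$, and let $t_j$ be the vertex of $T$ in $V_j$. Form $z\in V^{k+2}$ from the other two vertices $u,v$ of $T$, followed by the images of the non-roots other than $x$, padded with random vertices. If $y$ is a root mapped to $t_j$, the $j$th excess is zero because $V_j$ is independent. Otherwise $\phi(y)$ is an entry of $z$. A constraint between $x$ and a root mapped to $t_j$ either holds on all of $V_j$ or fails on all of $V_j$. All other constraints defining $X$ refer to other entries of $z$. So the $j$th excess is zero or is one of the summands of $\ex(z)$. Its mean is at most $\Phi(u,v)\le3\beta$, which proves~\eqref{eq:flip}.

Iterating~\eqref{eq:flip} gives
\[
p(G',T)\le \frac k{\sqrt n}+\lambda^f\Big(\frac{k^2}n+9f\beta\Big)=O(n^{1/40-1/6})\le n^{-1/8}.\qedhere
\]
\end{proof}

\begin{lemma}[From few copies to none]\label{lem:rare}
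Suppose that Triangle Detection in $F$-free graphs takes $O(n^{3-\varepsilon})$ time. There is an $\tO(n^{3-\varepsilon/(26k)})$-time algorithm that finds a triangle in $G'$ with probability $1-o(1)$, provided that $|D|\le\sqrt n$ and $G'$ has a triangle $T$ with $p(G',T)\le n^{-1/8}$.
\end{lemma}

\begin{proof}
The assumed algorithm can also find a triangle, at a polylogarithmic overhead: split the vertices into four equal parts, and recurse on a union of three parts that contains a triangle. On an arbitrary input, we cut this search off at its time bound and verify its output. We run two procedures on $G'$.

\emph{Blocks.} Let $s=n^{1/(26k)}$. Put each vertex independently into one of $n/s$ groups, and run the search on every union of at most three groups. With probability $1-o(1)$ all groups have size $O(s)$, and we give up otherwise. The time is $\tO(n^3/s^{\varepsilon})$.

\emph{Walks.} Repeat the following $n^{1/25}\log n$ times. Sample $k$ vertices. For every ordered triple of subsets of the sample, let $X,Y,Z$ be their common neighborhoods, where the empty subset gives $V$. List the walks $xyz$ with $(x,y,z)\in X\times Y\times Z$, and test whether $xz$ is an edge. Stop each list after $n^{3-1/12}$ walks. Listing takes $O(n^2)$ time plus constant time per walk, so the total is $O(n^{3-1/24})$.

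Let $W$ be the union of the groups that meet $T$. Given the groups of the vertices of $T$, every other vertex lies in $W$ independently with probability at most $3s/n$. The first procedure succeeds, with probability $1-o(1)$, whenever $G'[W]$ is $F$-free.

Suppose that $F$ has a triangle. With probability $1-o(1)$ we have $W\cap D=T$, and then every copy of $F$ in $G'[W]$ maps the roots onto $T$. The expected number of such copies is at most $6\,p(G',T)(3s)^k=o(1)$, as required.

Suppose now that $F$ is triangle-free. For $S\subseteq V(F)$ and an injection $\sigma\colon S\to T$, let $q_\sigma$ be the probability that a random map $\psi\colon V(F)\setminus S\to V$ extends $\sigma$ to a homomorphism into $G'$. If all $q_\sigma$ are at most $n^{-1/25}$, the expected number of copies of $F$ in $G'[W]$ is $O(n^{-1/25}s^k)=o(1)$, and we are done again.

Otherwise fix $\sigma$ with $q_\sigma>n^{-1/25}$. As $F$ is triangle-free, we can write $T=abc$ so that $\sigma$ maps no edge to $ac$. Given $\psi$, let $X$ be the common neighborhood of the $\psi$-images of the neighbors of $\sigma^{-1}(a)$ outside $S$; if $a\notin\sigma(S)$, let $X=V$. Define $Y$ and $Z$ in the same way for $b$ and $c$.

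If $\psi$ is a homomorphism on $F-S$, then every walk in $X\times Y\times Z$ extends it to a homomorphism on $F$. Each extension arises from at most $n^{3-|S|}$ walks. So the expected number of walks, counted only when $\psi$ is a homomorphism, is at most $p(G',T)n^3$. By Markov's inequality, with probability at least $q_\sigma-n^{-1/24}\ge n^{-1/25}/2$, the map $\psi$ extends $\sigma$ to a homomorphism and there are at most $n^{3-1/12}$ walks. One of them is $abc$. Hence the second procedure finds a triangle with probability $1-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
First let $G$ be $3$-colored and induced $H$-free, and suppose that it has a triangle. Sample $\sqrt n\log n$ vertices and test each for a triangle in $O(n^2)$ time. If $|D|>\sqrt n$, this succeeds with probability $1-o(1)$. If it finds nothing, apply Lemma~\ref{lem:clean} and then Lemma~\ref{lem:rare}. When $|D|\le\sqrt n$, Lemma~\ref{lem:flip} supplies the condition that Lemma~\ref{lem:rare} needs. The total time is $\tO(n^{3-2\delta})$.

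For an uncolored input, apply Lemma~\ref{lem:cc} with $r=3$. It gives $O(n^{3/2})$ instances on $O(\sqrt n)$ vertices, all $3$-colored and induced $H$-free. Solving them takes $\tO(n^{3/2}\cdot n^{(3-2\delta)/2})=\tO(n^{3-\delta})$ time.
\end{proof}

\section{Kempe-Degenerate Patterns}\label{sec:kempe}

We prove Theorem~\ref{thm:kempe}, starting with the colored setting.

\begin{lemma}\label{lem:kempealg}
A pattern $H$ with a Kempe-degenerate coloring is easy in the colored setting.
\end{lemma}

\begin{proof}
Adding a disjoint triangle to a triangle-free pattern only weakens the promise, so assume that $H$ has roots. Let $k=|V(H)|$, let $v_1,\dots,v_\ell$ be the non-roots in order of deletion, and put $H_i=H-\{v_1,\dots,v_{i-1}\}$. Let $V_A,V_B,V_C$ be the color classes of the input. For a color $E\in\{B,C\}$, write $\bar E$ for the other one.

\paragraph{Samples and states.}
Let $q=n^\gamma$ with $\gamma=1/(6k(k+1)^{2k})$. Draw independent samples of vertices $S_1,R_1,\dots,S_\ell,R_\ell$, where the $j$th sample in this order has size $q^{(k+1)^{j-1}}$. All sizes are at most $M=n^{1/(6k)}$.

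For $Y\subseteq V_B\cup V_C$, the \emph{restriction} $Y[z,E]$ is obtained by deleting from $Y$ the non-neighbors of $z$ in $V_E$. An \emph{$i$-state} is a set obtained from $V_B\cup V_C$ by at most $i-1$ restrictions, each using a vertex from a sample before $S_i$.

For $u\in V_A$, we define when a set $Y$ is \emph{$i$-live at $u$} by downward induction on $i$. Every set is $(\ell+1)$-live. For $i\le\ell$, let $W_i(u,Y,E)$ consist of the vertices $w\in Y\cap V_E\cap N(u)$ such that
\[
Y[a',E]\text{ is $(i+1)$-live at $u$ for every }a'\in R_i\cap V_A\cap N(w).
\]
Then $Y$ is $i$-live at $u$ if it is $(i+1)$-live at $u$ and, for both colors $E\in\{B,C\}$:
\begin{enumerate}
\item[(L1)] $Y[w,\bar E]$ is $(i+1)$-live at $u$ for some $w\in S_i\cap Y\cap V_E$; and
\item[(L2)] $S_i$ meets $W_i(u,Y,E)$.
\end{enumerate}

\paragraph{The algorithm.}
For a vertex $u$ and one of the samples $Q$, the \emph{test sets} are:
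\begin{enumerate}
\item[(T1)] the common neighborhoods, within one color class, of $u$ and at most $k$ vertices from samples before $Q$;
\item[(T2)] if $Q=S_i$ and $u\in V_A$, the sets $W_i(u,Y,E)$ for all $i$-states $Y$ and both colors $E$.
\end{enumerate}
An ordered pair $(u,v)$ is \emph{exceptional} if, for some $Q$, the vertex $v$ lies in a test set for $u$ and $Q$ that is disjoint from $Q$. The algorithm finds all exceptional pairs and tests each for a triangle.

By following the definitions, membership in a test set can be decided in $O(M^{2\ell})$ time. So we can decide whether a pair is exceptional in $O(M^{k+1+2\ell})=O(\sqrt n)$ time.

By the choice of sample sizes, there are $O(|Q|/q)$ test sets for each $u$ and $Q$. They are determined by the samples \emph{other than} $Q$. A fixed set of size $\zeta n$ contributes $\zeta n(1-\zeta)^{|Q|}\le n/|Q|$ exceptional pairs in expectation. Hence $O(n^2/q)$ pairs are exceptional in expectation, and the expected running time is $O(n^{2.5}+n^{3-\gamma})$. We stop at a large constant multiple of this bound.

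\paragraph{Correctness.}
Let $abc$ be a triangle with $(a,b,c)\in V_A\times V_B\times V_C$. With probability $1-o(1)$ the samples are pairwise disjoint and avoid it. Assume this, and assume that no ordered pair of its vertices is exceptional. We will construct a colored copy of $H$, contradicting the promise. From now on ``live'' means live at $a$.

We first show by downward induction that
\begin{equation}\label{eq:live}
\text{every $i$-state $Y$ that contains $b$ and $c$ is $i$-live.}
\end{equation}
Let $i\le\ell$. The set $Y$ is also an $(i+1)$-state, so it is $(i+1)$-live. By symmetry, consider $E=B$. The test set $Y\cap V_B\cap N(c)$ contains $b$. As $(c,b)$ is not exceptional, it contains some $w\in S_i$. Then $Y[w,C]$ is an $(i+1)$-state containing $b$ and $c$, which gives (L1). For every $a'\in R_i\cap V_A\cap N(b)$, the $(i+1)$-state $Y[a',B]$ contains $b$ and $c$. So $b\in W_i(a,Y,B)$. As $(a,b)$ is not exceptional, (L2) follows. This proves~\eqref{eq:live}.

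Now embed $v_1,\dots,v_\ell$ in order. Before step $i$ we maintain a set $X\ni a$, which is the common neighborhood in $V_A$ of at most $i-1$ vertices sampled before $S_i$. We also maintain an $i$-live $i$-state $Y_K$ for each chain $K$ of $H_i$. For the \emph{root chain}, which contains two roots, we require $b,c\in Y_K$; by~\eqref{eq:live}, this already makes its state live. The \emph{candidates} for an $A$-vertex of $H_i$ are the vertices of $X$, and those for a vertex of $K$ are the vertices of its color in $Y_K$. We require each embedded vertex to be adjacent to all candidates for its unembedded neighbors. Initially $X=V_A$ and every $Y_K$ is $V_B\cup V_C$.

Up to exchanging $B$ and $C$, there are three cases. Neighbors of $v_i$ are taken in $H_i$.
\begin{itemize}
\item \emph{$v_i\in B$ lies in the chain $K$, and its neighbors are in $A$.} By (L2) there is $w\in S_i\cap Y_K\cap V_B\cap N(a)$. Map $v_i$ to $w$ and replace $X$ by $X\cap N(w)$.
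\item \emph{$v_i\in B$ lies in the chain $K$, and its neighbors are in $C$.} If $K$ is the root chain, take $w\in S_i\cap Y_K\cap V_B\cap N(c)$, as in the proof of~\eqref{eq:live}. Otherwise take $w$ from (L1) with $E=B$. Map $v_i$ to $w$ and replace $Y_K$ by $Y_K[w,C]$.
\item \emph{$v_i\in A$.} For each chain $K$, let $E_K$ be a color containing all neighbors of $v_i$ in $K$. For the root chain, let $w_K$ be whichever of $b,c$ has color $E_K$. For every other chain, take $w_K\in S_i\cap W_i(a,Y_K,E_K)$. The set $X\cap\bigcap_KN(w_K)$ contains $a$. It is a test set for $R_i$ and one of $b,c$, so it contains some $a'\in R_i$. Map $v_i$ to $a'$ and replace every $Y_K$ by $Y_K[a',E_K]$.
\end{itemize}
In each case all states are now $(i+1)$-live, and the state of the root chain still contains $b$ and $c$. Each chain of $H_{i+1}$ inherits the state of the chain of $H_i$ that contains it. This preserves the invariants.

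Finally, map the roots to $a,b,c$. The resulting homomorphism preserves colors. It is injective because the non-roots are mapped into different samples.
\end{proof}

\begin{lemma}\label{lem:kempecomp}
A pattern $H$ with a Kempe-degenerate coloring has a completion with a Kempe-degenerate coloring.
\end{lemma}

\begin{proof}
Define $v_i$ and $H_i$ as above. For $v_i\notin A$, fix a \emph{sign}: a color other than its own that contains all its neighbors in $H_i$. For $v_i\in A$, fix a sign in $\{B,C\}$ in the same way for each chain of $H_i$.

First add the edges that the signs permit. Join $v_i\in A$ to all vertices of each chain of $H_i$ that have the color of its sign there. Join $v_i\notin A$ to all $A$-vertices of $H_i$ if its sign is $A$, and otherwise to all vertices of the sign's color in its own chain of $H_i$. No chain of any $H_i$ changes its vertex set, so the same deletion order works.

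Now give each pair that is still non-adjacent a new common neighbor $z$ of degree two. If the pair is monochromatic, give $z$ another color and put it at the start of the order. Otherwise give $z$ the third color, and write the pair as $v_i,v$ with $v\in V(H_{i+1})$. Up to exchanging $B$ and $C$, the possibilities are:
\begin{itemize}
\item $v_i\in A$ and $v\in B$. Then the sign of $v_i$ on the chain of $v$ is $C$.
\item $v_i\in B$ and $v\in A$. Then the sign of $v_i$ is $C$.
\item $v_i\in B$ and $v\in C$ lie in one chain of $H_i$. Then the sign of $v_i$ is $A$.
\item $v_i\in B$ and $v\in C$ lie in different chains of $H_i$.
\end{itemize}
In each case $z$ is in $A$ or has only one neighbor outside $A$, so it merges no chains. In the first three cases its color agrees with the sign, so $v_i$ stays removable. We delete $z$ just after $v_i$, when it has degree one. In the last case $z\in A$ is removable just before $v_i$.

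A vertex of a triangle is never removable, so we have created no triangle. Every non-adjacent pair in $V(H)$ now has a common neighbor. Hence the result is a completion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kempe}]
The colored setting is Lemma~\ref{lem:kempealg}. In the subgraph setting, color the input at random and delete monochromatic edges. The result has no colored copy of $H$, and a given triangle survives with probability $2/9$. In the induced setting, apply the subgraph result to the completion from Lemma~\ref{lem:kempecomp}, and then use Theorem~\ref{thm:reduction}.
\end{proof}

\section{Equivalence at Every Size}\label{sec:equiv}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H$ be inadmissible. If the BMM conjecture holds, then $H$ needs $n^{3-o(1)}$ time in the subgraph setting~\cite{ASW1}. It does so in the induced setting too, since $H$-free graphs are induced $H$-free. If the conjecture fails, then $H$ is easy in both settings. So the two settings agree on inadmissible patterns.

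Suppose that all admissible $k$-vertex patterns are easy in the subgraph setting. Each such pattern $H$ has a completion on $V(H)$, which is again an admissible $k$-vertex pattern. By Theorem~\ref{thm:reduction}, $H$ is easy in the induced setting. Conversely, an algorithm for induced $H$-free graphs also handles $H$-free graphs.
\end{proof}

\section{Applications for Specific Patterns}

We prove the three parts of Corollary~\ref{cor:apps}.

\begin{proof}[Proof of part 1]
List the non-roots of $H$ in order of deletion, followed by the roots. Give each non-root a sign, a color other than its own that contains all its later neighbors. Immediately after each non-root $v$, insert a vertex $z_v$. Its color is the sign of $v$, and its sign is the color of neither $v$ nor $z_v$. At the front, insert three vertices with three different signs, each colored differently from its sign. Let $F$ be obtained by joining every non-root to all later vertices whose color is its sign.

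The coloring of $F$ is degenerate, $F$ contains $H$, and it has no new triangle. Consider two vertices of $H$ that are non-adjacent in $F$, and let $v$ be the earlier one. If they have the same color, they share a neighbor at the front. Otherwise they share $z_v$. So $F$ is a completion with at most $2k+3$ vertices and fewer than $k^2$ surplus edges.

By~\cite[Theorem 1.25]{AASW}, if $F$ has $h\ge4$ vertices and a degenerate coloring, then Triangle Detection in $F$-free graphs has a combinatorial $\tO(n^{3-1/(h-2)})$-time algorithm. Theorem~\ref{thm:reduction} now gives $\delta=\Omega(1/k^2)$.
\end{proof}

\begin{proof}[Proof of part 2]
Any $3$-coloring of at most eight vertices has a class $P$ of size at most two. We show that every such coloring of an admissible pattern is Kempe-degenerate, and apply Theorem~\ref{thm:kempe}.

Delete vertices with monochromatic neighborhoods while possible. This is valid for any choice of $A$. In what remains, with classes $P,Q,R$, every vertex has neighbors of both other colors. A vertex of $Q$ with two neighbors in $P$ lies in a triangle, because it has a neighbor in $R$ and that neighbor has one in $P$. The same holds for a vertex of $R$. If both $Q$ and $R$ had such a vertex, the two would be roots, hence adjacent, and would form two triangles with $P$. So we may assume that each vertex of $Q$ has exactly one neighbor in $P$.

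Take $A=R$. The chains are stars centered in $P$. A vertex of $R$ with neighbors of both colors in one star lies in a triangle, so all non-roots of $R$ are removable. Delete them. Next delete the non-roots with no remaining neighbor in $R$, whose neighborhoods are monochromatic. If any non-root is left, then $R$ consists of one root, adjacent to all other remaining vertices. As there is no second triangle, the remaining non-roots have degree one and can be deleted.
\end{proof}

For part 3 we use Catlin's theorem~\cite{Catlin}: a $K_4$-free graph of maximum degree at most three has a $3$-coloring in which one class is a maximum independent set.

\begin{proof}[Proof of part 3]
Take such a coloring of $H$, with $A$ a maximum independent set. We show that it is Kempe-degenerate. Since $A$ is maximum,
\begin{equation}\label{eq:exchange}
\text{every independent set $I\subseteq V(H)\setminus A$ has at least $|I|$ neighbors in $A$.}
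\end{equation}

Suppose that a nonempty induced subgraph $J$ has no removable vertex. Every vertex of $J-A$ then has neighbors in $J$ both inside and outside $A$. So the chains of $J$ are cycles or paths with at least two vertices. Call a vertex \emph{inner} if it has degree two in its chain, and an \emph{end} if it has degree one there. In $H$, an end has at most two neighbors in $A$. An inner vertex has exactly one, and that neighbor lies in $J$.

The graph $J$ contains a vertex of $A$. For each such vertex fix a \emph{blocking pair}: two of its neighbors that have different colors and lie in one chain. Since $H$ is triangle-free, neighborhoods are independent. By~\eqref{eq:exchange}, no vertex of $A$ has two inner neighbors. So every blocking pair contains an end, and its chain is a path on at least four vertices. In particular, inner vertices exist.

Let $A^*$ be the set of $A$-vertices with an inner neighbor. Its size equals the number of inner vertices. Assign each member of $A^*$ to the chain of its blocking pair. We have two bounds.
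\begin{itemize}
\item For an end $e$, at most one member has a blocking pair $\{e,i\}$ with $i$ inner. Two such pairs $\{e,i\}$ and $\{e,i'\}$ would have distinct $i,i'$ of the same color. Then $\{e,i,i'\}$ would violate~\eqref{eq:exchange}.
\item At most one member has as its blocking pair the two ends $e,e'$ of a given chain. If there were two, then $\{e,e',i\}$ would violate~\eqref{eq:exchange}, where $i$ is an inner neighbor of one of them.
\end{itemize}
Thus a path is assigned at most three members. A path on five vertices is assigned at most two, as its ends have the same color. A path on four vertices is assigned at most one, as its only possible blocking pair is its two ends. Cycles and shorter paths are assigned none. So every chain with an inner vertex is assigned fewer members than it has inner vertices, and other chains are assigned none. Summing over chains contradicts the size of $A^*$. Theorem~\ref{thm:kempe} completes the proof.
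\end{proof}

\section{Generalization to $r$-Clique Detection}\label{sec:clique}

Fix $r\ge3$. Define admissible patterns, roots and completions as before, with $r$-cliques in place of triangles and $r$-colorings in place of $3$-colorings. Every admissible pattern still has a completion on its own vertex set.

\begin{theorem}
Let $F$ be a completion of $H$ with $k$ vertices and $f$ surplus edges, and let $0<\varepsilon\le1$. An $O(n^{r-\varepsilon})$-time algorithm for $r$-Clique Detection in $F$-free graphs gives an $\tO(n^{r-\delta})$-time algorithm for induced $H$-free graphs, where
\[
\delta=\frac1{r-1}\min\Big\{\frac\varepsilon{26k},\ \frac1{40(f+1)}\Big\}.
\]
Hence, for every $k$, all admissible $k$-vertex patterns have combinatorial $n^{r-\Omega(1)}$-time algorithms in the subgraph setting if and only if they all do in the induced setting.
\end{theorem}

\begin{proof}
Follow Section~\ref{sec:induced} with an $r$-colored graph $G$, an $r$-clique $T$, and the set $D$ of vertices in $r$-cliques. The parameters $\lambda,\beta,M,s$ are unchanged. Testing whether a vertex is in $D$ takes $O(n^{r-1})$ time.

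In Lemma~\ref{lem:clean}, use tuples of length $k+r-1$, and let $\Phi$ be the mean excess given the first $r-1$ entries. In Step 2, let $w$ range over the $(r-2)$-cliques of $G$ and use its common neighborhood. A round costs $O(n^{r-1}+n^{r-2}d/\lambda)$. We then estimate $\Phi$ on all $(r-1)$-tuples and test the at most $n^{r-1-1/6}$ marked ones. The total time is $O(n^r/\lambda)$.

In Lemma~\ref{lem:flip}, the $j$th excess involves only the $r-1$ vertices of $T\setminus V_j$, for the same reason as before. So~\eqref{eq:flip} holds with $3r\beta$ in place of $9\beta$, and the conclusion is unchanged.

In Lemma~\ref{lem:rare}, split into $r+1$ parts in the search, and use unions of at most $r$ groups. If $F$ has no $r$-clique, then $\sigma$ maps no edge of $F$ to some edge $e$ of $T$. Replace walks by homomorphisms of $K_r-e$ whose vertices lie in $r$ prescribed common neighborhoods, and stop each list after $n^{r-1/12}$ of them. By first fixing the $r-2$ vertices outside $e$, they can be listed in $O(n^{r-1})$ time plus constant time each.

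This solves $r$-colored instances in $\tO(n^{r-(r-1)\delta})$ time. Lemma~\ref{lem:cc} gives the stated bound for uncolored instances. The last assertion follows as in Section~\ref{sec:equiv}.
\end{proof}

\section{Conclusions}

If some admissible pattern is not easy, then the smallest such patterns have the same number of vertices in the subgraph and induced settings. In all three settings they have at least nine vertices. We have not decided Hypothesis~\ref{hyp}. In particular, our algorithms do not cover the nine-vertex pattern left open in~\cite{ASW1}.

Theorem~\ref{thm:main} compares the two settings size by size, and a pattern-by-pattern comparison remains open: if $H$ is easy in the subgraph setting, must it be easy in the induced setting? Our reduction needs an algorithm for a completion of $H$. We also do not know whether the colored setting can be added to Theorem~\ref{thm:main}, or whether the reduction can be made deterministic.

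\begin{thebibliography}{99}
\bibitem{AASW} A. Abboud, S. Akmal, R. Safier and N. Wallheimer. Lower bounds for structured OMv, APSP, and triangle detection. arXiv:2611.39095, 2026.
\bibitem{ASW1} A. Abboud, R. Safier and N. Wallheimer. Triangle detection in $H$-free graphs. ITCS 2026. arXiv:2511.17224.
\bibitem{ASW2} A. Abboud, R. Safier and N. Wallheimer. Equivalent dichotomies for triangle detection in subgraph, induced, and colored $H$-free graphs. arXiv:2602.23196, 2026.
\bibitem{Catlin} P. A. Catlin. Brooks' graph-coloring theorem and the independence number. \emph{J. Combin. Theory Ser. B} 27:42--48, 1979.
\bibitem{CLW} P. Cui, Y. Liu and D. P. Woodruff. Combinatorial Boolean matrix multiplication in $n^3/2^{\Omega(\sqrt{\log n})}$ time. arXiv:2611.06717, 2026.
\bibitem{EH} P. Erd\H{o}s and A. Hajnal. Ramsey-type theorems. \emph{Discrete Appl. Math.} 25:37--52, 1989.
\bibitem{FS} J. Fox and B. Sudakov. Dependent random choice. \emph{Random Structures Algorithms} 38:68--99, 2011.
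\bibitem{GHIM} A. Gir\~ao, E. Hurley, F. Illingworth and L. Michel. Abundance: asymmetric graph removal lemmas and integer solutions to linear equations. arXiv:2310.18202, 2023.
\bibitem{GSW} L. Gishboliner, A. Shapira and Y. Wigderson. An efficient asymmetric removal lemma and its limitations. arXiv:2301.07693, 2023.
\bibitem{LW} K. G. Larsen and R. Williams. Faster online matrix-vector multiplication. SODA 2017.
\bibitem{VW} V. Vassilevska Williams and R. Williams. Subcubic equivalences between path, matrix and triangle problems. FOCS 2010.
\end{thebibliography}

\end{document}
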